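\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\kfield}{\Bbbk}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
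\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\dd}{\mathrm d}

\title[Hankel determinantal rings and nilpotent cones]{Differential Operators and Pure Embeddings of\\ Hankel Determinantal Rings and Nilpotent Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conca, Mostafazadehfard, Singh, and Varbaro left open whether every Hankel determinantal ring is a pure subring of a polynomial ring. We show that the answer is negative. In characteristic zero, a Hankel determinantal ring of codimension at least three, defined by minors of size at least three, is not a pure subring of any regular ring. The obstruction is a rank prime that is preserved by all differential operators. The same argument shows that the coordinate ring of the variety of nilpotent $n\times n$ matrices is not $\cD$-simple for $n\ge6$, and that the proportion of $\cD$-simple nilpotent orbit closures in $\gl_n$ tends to zero. In both settings we localize to a four-dimensional ring, place the symbols of its differential operators in an intersection of valuation rings, and bound their degrees by evaluating the valuations on highest-weight vectors.
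\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

In characteristic zero, the determinantal rings of generic, symmetric, and alternating matrices are rings of invariants of reductive groups. They are therefore pure subrings of polynomial rings, and this one fact explains why they are Cohen--Macaulay \cite{HR} and have rational singularities \cite{Boutot}. Hankel determinantal rings and coordinate rings of nilpotent orbit closures in $\gl_n$ have both of these properties as well. It is natural to ask whether they have them for the same reason.

For Hankel matrices this question was raised by Conca, Mostafazadehfard, Singh, and Varbaro \cite{CMSV}. They proved that Hankel determinantal rings have rational singularities in characteristic zero and are $F$-pure in positive characteristic. They also showed that, for minors of size at least three, the natural embedding in a polynomial ring is not pure. They left open whether some other embedding is pure. Later results only increased the resemblance to invariant rings. The corresponding secant varieties are log terminal by Ein--Niu--Park \cite{ENP}, and $F$-regularity is treated by Singh--Zade \cite{SZ}. On the nilpotent side, Jeffries--Pandey--Singh \cite{JPS} recently studied the $F$-regularity of the variety of nilpotent matrices.

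Differential operators provide a finer test. A ring is \emph{$\cD$-simple} if no nonzero proper ideal is preserved by all of its differential operators. Smith \cite{Smith} observed that this property passes to direct summands. It fails for the cone over a smooth plane cubic \cite{BGG}, and it holds for the classical determinantal rings \cite{LS89}. Hsiao \cite{Hsiao} related it to bigness of the tangent bundle, and Mallory \cite{Mallory} found the first rational singularities for which it fails, among them cones over smooth cubic surfaces; see also \cite{HLS}. For nilpotent orbits the results that we know point in the positive direction. Astashkevich--Brylinski \cite{AB} constructed operators of degree $-1$ on the minimal orbits of the classical Lie algebras, and Levasseur--Stafford \cite{LS99} explained and extended this construction in type A.

We work over an algebraically closed field $\kfield$ of characteristic zero, in two settings.
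\begin{enumerate}[label=\textup{(\alph*)}]
\item For $q\ge1$ and $d\ge2q$, let $K_t\subseteq\kfield[x_0,\dots,x_d]$ be the ideal of $t$-minors of the Hankel matrix $(x_{i+j})$ with $t$ rows and $d-t+2$ columns, and put
\[
 A_{d,q}=\kfield[x_0,\dots,x_d]/K_{q+1},\qquad \fp_t=K_t/K_{q+1}\quad(1\le t\le q).
\]
Every Hankel determinantal ring other than $\kfield$ has this form. Its codimension is $c=d+1-2q$.
\item For a partition $\lambda$ of $n$, let $\cO_\lambda\subseteq\gl_n$ be the orbit of nilpotent matrices of Jordan type $\lambda$. Let $\cN_n=\overline{\cO}_{(n)}$ be the cone of all nilpotent matrices.
\end{enumerate}
Our results are collected in the following theorem. Regular rings are Noetherian, and no further finiteness is assumed.

\begin{theorem}\label{thm:intro-main}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d\ge6$, then $A_{d,2}$ has no nonzero differential operator of negative degree. If $d\ge7$, then its operators of degree zero form the enveloping algebra $U(\gl_2)$.

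\item If $q\ge2$ and $c\ge3$, then $\fp_{q-1}$ is preserved by every differential operator on $A_{d,q}$, and $A_{d,q}$ is not a pure subring of a regular ring. More precisely, its localization at a maximal ideal $\fm$ is a pure subring of a regular ring if and only if $\fm\not\supseteq\fp_{q-1}$.

\item If $n\ge6$, then the ideal of $\overline{\cO}_{(n-2,2)}$ is preserved by every differential operator on $\kfield[\cN_n]$. Hence $\kfield[\cN_n]$ is neither $\cD$-simple nor a pure subring of a regular ring.

\item Extend $\lambda$ by zeros. If $\lambda_i-\lambda_{i+1}\ge6$ for some $i$, then $\kfield[\overline{\cO}_\lambda]$ is neither $\cD$-simple nor a pure subring of a regular ring. The proportion of partitions of $n$ satisfying this condition tends to $1$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Part (ii) answers the question of \cite{CMSV}. The first counterexample that it provides is defined by the $3$-minors of a $3\times5$ Hankel matrix. In particular, this ring is not the ring of invariants of a reductive group acting on a polynomial ring. Part (iii) shows that a symplectic singularity need not be $\cD$-simple; we know of no earlier example.

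Some hypothesis on $q$ and $c$ is needed. The rings $A_{d,1}$ are Veronese subrings, and we show in Example~\ref{ex:chordal} that the hypersurface $A_{4,2}$ is also a direct summand of a polynomial ring. We do not decide the remaining cases with $c\le2$, or the cones $\cN_n$ with $3\le n\le5$. Our method says nothing about pure embeddings in positive characteristic.

The method resembles that of Bisui, Maithani, Mohana Sundaram, Seceleanu, and Stern \cite{BMMSS}, who study symbolic powers inside determinantal rings. They use block elimination to pass to a smaller determinantal ring, and they compute the order of vanishing along each rank stratum on highest-weight vectors. This presents a symbolic Rees algebra as an intersection of valuation rings, and initial degrees can then be read from linear inequalities. We work with the algebra of symbols of differential operators. Localization leads in both settings to a ring of dimension four that is parametrized by $\GL_2$. A symbol must have nonnegative value at $d$ valuations of that group, one for each $d$-th root of unity. The new ingredient is Proposition~\ref{prop:inequality}, which bounds the sum of these values on a highest-weight vector and accounts for the threshold $d=6$.

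The passage from operators to symbols follows \cite{BGG,Hsiao,Mallory}. Our parametrization is closely related to the work of Bellamy, Bonnaf\'e, Fu, Juteau, Levy, and Sommers \cite{BBFJLS}, who identified a singularity on a blowup of a dihedral quotient of $\kfield^4$ with a cyclic cover of the slice to $\cO_{(d-2,2)}$ in $\cN_d$. We verify directly the few properties that we need.

Section~\ref{sec:background} recalls the link between purity and differential operators. Section~\ref{sec:settings} treats the two settings and isolates their common input. We prove the valuation inequality and the degree bound in Section~\ref{sec:symbols}, and we deduce Theorem~\ref{thm:intro-main} in Section~\ref{sec:consequences}.

\section{Differential operators and pure subrings}\label{sec:background}

An \emph{affine domain} is a finitely generated $\kfield$-algebra that is a domain. All differential operators are $\kfield$-linear.

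\subsection{Operators and symbols}

Let $R$ be an affine domain. Write $\cD(R)=\bigcup_m\cD^m(R)$ for its ring of differential operators, filtered by order. An ideal is \emph{$\cD$-stable} if every element of $\cD(R)$ preserves it. We use the following standard facts; see \cite[\S16]{EGA}.

The modules of principal parts of $R$ are finitely presented. Hence, for a flat $R$-algebra $R'$,
\begin{equation}\label{eq:flat}
 \Diff^m(R,R')=R'\otimes_R\cD^m(R).
\end{equation}
An operator of order $m$ maps $I^{j+m}$ into $I^j$ for every ideal $I$. It therefore extends to a continuous differential operator on each completion of $R$.

An operator of order exactly $m$ has a nonzero \emph{symbol}, which is a section of the $m$-th symmetric power of the tangent bundle of the smooth locus of $\Spec R$. Symbols pull back along \'etale morphisms. If $R$ is graded, then every operator is a finite sum of homogeneous ones, and the symbol of an operator of degree $j$ is homogeneous of degree $j$.

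\subsection{The obstruction to purity}

For direct summands of polynomial rings the next lemma is due to Smith \cite{Smith}. We include the extension to pure subrings of arbitrary regular rings.

\begin{lemma}\label{lem:pure}
Let $\fm$ be a maximal ideal of an affine domain $R$. If $R_\fm$ is a pure subring of a regular ring, then $\fm$ contains no nonzero $\cD$-stable ideal. In particular, an affine domain that is a pure subring of a regular ring is $\cD$-simple.
\end{lemma}

\begin{proof}
Let $R_\fm\to S$ be pure with $S$ regular, and let $E$ be the injective hull of $R/\fm$. The socle generator of $E$ has nonzero image in $S\otimes_RE$. Its image remains nonzero after localizing $S$ at a suitable maximal ideal and completing. We may thus assume that $S$ is complete regular local and that $E\to S\otimes_RE$ is injective. In characteristic zero we can write $S=K[[y_1,\dots,y_r]]$ for a field $K\supseteq\kfield$.

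Let $\widehat R$ be the $\fm$-adic completion. The map
\[
 \Hom_R(S,\widehat R)=\Hom_R(S\otimes_RE,E)\longrightarrow\Hom_R(E,E)=\widehat R
\]
is surjective. So there is an $R$-linear map $\pi\colon S\to\widehat R$ with $\pi(1)=1$.

Let $0\ne f\in R$. Its image in $S$ is nonzero, because $\pi(f)=f$. Some iterated partial derivative of $f$ is therefore a unit, and there is a differential operator $\partial$ on $S$ with $\partial(f)=1$. The composite $R\to S\xrightarrow{\partial}S\xrightarrow{\pi}\widehat R$ is a differential operator that sends $f$ to $1$. By \eqref{eq:flat}, some element of $\cD(R)$ sends $f$ outside $\fm$. This proves the first assertion. The second follows because purity is preserved by localization.
\end{proof}

\subsection{Passage from a slice}

\begin{lemma}\label{lem:slice}
Let $R$ and $B$ be affine domains with maximal ideals $\fm$ and $\fn$, and suppose that the corresponding completions satisfy
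\[
 \widehat R\cong\widehat B[[y_1,\dots,y_r]]
\]
as $\kfield$-algebras. If $\fn$ is nonzero and $\cD$-stable, then $\fn\widehat R\cap R$ is a nonzero $\cD$-stable prime ideal of $R$.
\end{lemma}

\begin{proof}
Put $J=\fn\widehat R$. This is the prime ideal of all series whose coefficients lie in $\fn\widehat B$. Let $\partial\in\cD(R)$, extended to $\widehat R$. For multi-indices $a$ and $b$, send $f\in B$ to the coefficient of $y^b$ in $\partial(fy^a)$. This is a differential operator from $B$ to $\widehat B$. By \eqref{eq:flat} it maps $\fn$ into $\fn\widehat B$. The products $fy^a$ with $f\in\fn$ span a dense subspace of the closed ideal $J$, so $\partial(J)\subseteq J$. Hence $J\cap R$ is $\cD$-stable.

Suppose that $J\cap R=0$. Then $\widehat R_J$ is a localization of the generic formal fiber of the excellent ring $R_\fm$, so it is regular. It is faithfully flat over $\widehat B$, so $B_\fn$ is regular too. Since $\fn\neq0$, some derivation of $B$ then sends an element of $\fn$ outside $\fn$. This contradicts the hypothesis.
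\end{proof}

\section{The two settings}\label{sec:settings}

In each setting we find a four-dimensional transverse slice and parametrize it by $\GL_2$. Only the properties listed in Definition~\ref{def:parametrization} are used in Section~\ref{sec:symbols}.

\subsection{Parametrizations by $\GL_2$}

Fix $d\ge4$, and let $\mu_d$ be the group of $d$-th roots of unity. Put $G=\GL_2$ and write its points as
\[
 L=\begin{pmatrix}a_1&a_2\\ b_1&b_2\end{pmatrix},\qquad \delta=\det L.
\]
A function on $G$ has \emph{weight} $e$ if it is homogeneous of degree $e$ in the entries of $L$. For $\omega\in\mu_d$ define an isomorphism of varieties $\iota_\omega\colon\SL_2\times\mathbb G_m\to G$ by
\begin{equation}\label{eq:chart}
 \iota_\omega(h,\varepsilon)=h\begin{pmatrix}1&0\\0&\varepsilon\end{pmatrix}M_\omega,
 \qquad M_\omega=\begin{pmatrix}1&\omega\\1&-\omega\end{pmatrix}.
\end{equation}
In these coordinates $\delta=-2\omega\varepsilon$ and
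\[
 a_1=h_{11}+\varepsilon h_{12},\quad b_1=h_{21}+\varepsilon h_{22},\quad
 a_2=\omega(h_{11}-\varepsilon h_{12}),\quad b_2=\omega(h_{21}-\varepsilon h_{22}).
\]

\begin{definition}\label{def:parametrization}
Let $B$ be a positively graded normal affine domain of dimension four. A \emph{$d$-parametrization} of $B$ is a morphism $\Phi\colon G\to\Spec B$ with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item There is an integer $\kappa>0$ such that elements of $B_j$ pull back to functions of weight $\kappa j$.
\item The map $\Phi$ is \'etale outside a closed subset of $G$ of codimension at least two.
\item For each $\omega\in\mu_d$ there is a morphism $\Psi_\omega\colon\SL_2\times\mathbb A^1\to\Spec B$, \'etale at $(1,0)$, such that $\Phi(\iota_\omega(h,\varepsilon))=\Psi_\omega(h,\varepsilon^2)$.
\end{enumerate}
\end{definition}

A morphism from a smooth irreducible fourfold to $\Spec B$ is \'etale wherever its differential is injective. Indeed, if such a point exists then the morphism is dominant, and a dominant morphism to a normal variety is \'etale where it is unramified \cite[\S18.10]{EGA}. We write $s=\varepsilon^2$ for the coordinate on $\mathbb A^1$. The functions $h_{11},h_{12},h_{21},s$ are local coordinates at $(1,0)$.

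Both of our parametrizations are built from the functions
\begin{equation}\label{eq:phi}
 \varphi_i=\frac{a_1^{d-i}b_1^i-a_2^{d-i}b_2^i}{\delta}\qquad(0\le i\le d),
\end{equation}
which have weight $d-2$. In the chart \eqref{eq:chart}, the function $-\omega\varepsilon\varphi_i$ is the part of
\[
(h_{11}+\varepsilon h_{12})^{d-i}(h_{21}+\varepsilon h_{22})^i
\]
that is odd in $\varepsilon$. Here we have used $\omega^d=1$. Thus each $\varphi_i$ is a polynomial in $h$ and $s$. The same is true of $a_1a_2$, $a_1b_2+a_2b_1$, and $b_1b_2$.

\subsection{Hankel matrices}

The ring $A_{d,q}$ is a normal domain of dimension $2q$, and the ideals $\fp_1\supset\dots\supset\fp_q$ are prime \cite{CMSV}. The group $\GL_2$ acts irreducibly on the span of $x_0,\dots,x_d$ through binary forms of degree $d$, and it preserves each $K_t$.

The following form of block elimination rests on the classical relation between the Hankel minors of a power series and those of its reciprocal. It appears in this context in work of Brogan \cite{Brogan}.

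\begin{proposition}\label{prop:hankel-reduction}
For $q\ge2$ there is an isomorphism
\[
 A_{d,q}[x_0^{-1}]\cong A_{d-2,q-1}[y_0^{\pm1},y_1]
\]
that carries the extension of $\fp_t$ to the extension of $\fp_{t-1}$ for $2\le t\le q$.
\end{proposition}

\begin{proof}
Put $x(u)=\sum_{i=0}^dx_iu^i$ and $y(u)=x(u)^{-1}=\sum_iy_iu^i$. Inversion modulo $u^{d+1}$ is an involution, so
\[
\kfield[x_0^{\pm1},x_1,\dots,x_d]=\kfield[y_0^{\pm1},y_1,\dots,y_d].
\]
The Hankel matrix of $x$ has generating function $(ux(u)-vx(v))/(u-v)$, and
\[
 y(u)\,\frac{ux(u)-vx(v)}{u-v}\,y(v)=\frac{uy(v)-vy(u)}{u-v}
 =y_0-uv\sum_{i,j\ge0}y_{i+j+2}u^iv^j.
\]
Multiplication by $y(u)$ and by $y(v)$ amounts to invertible triangular row and column operations. These turn the $t\times(d-t+2)$ Hankel matrix of $x$ into the direct sum of $(y_0)$ and the negative of the $(t-1)\times(d-t+1)$ Hankel matrix of $y_2,\dots,y_d$. Thus $K_t$ becomes the ideal $K_{t-1}$ in the variables $y_2,\dots,y_d$.
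\end{proof}

This reduction preserves the codimension $c$. After $q-2$ steps it reaches the ring $A_{c+3,2}$.

\begin{proposition}\label{prop:hankel-param}
The assignment $x_i\mapsto\varphi_i$ defines a $d$-parametrization of $A_{d,2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:phi}, the Hankel matrix $(\varphi_{i+j})$ is a sum of two matrices of rank at most one. So we obtain a morphism $\Phi\colon G\to\Spec A_{d,2}$, and (P1) holds with $\kappa=d-2$.

The morphisms $\Psi_\omega$ exist because the $\varphi_i$ are polynomials in $h$ and $s$. At $(1,0)$, the differentials of $-\omega\varphi_0,\dots,-\omega\varphi_3$ are
\[
 d\,\dd h_{12},\qquad(d-2)\,\dd h_{11},\qquad2\,\dd h_{21},\qquad\dd s.
\]
They are independent, which proves (P3).

It follows that $\Phi$ is \'etale at some point of $G$. It is equivariant for left multiplication on $G$ and the action on binary forms twisted by $\det^{-1}$. Hence it is \'etale everywhere.
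\end{proof}

\subsection{Nilpotent matrices}

By Kostant \cite{Kostant}, the cone $\cN_d$ is a normal variety of dimension $d^2-d$, and its ideal is generated by the nonleading coefficients of the characteristic polynomial. We use a slice in companion form, as in \cite{Arnold,MV}.

Put $(n_1,n_2)=(d-2,2)$. Consider $2\times2$ matrices $\Theta=(f_{ij}(z))$ of polynomials in which $f_{ii}$ is monic of degree $n_i$, while $f_{12}$ and $f_{21}$ have degree at most one. Let $B_d$ be the coordinate ring of the scheme
\begin{equation}\label{eq:W}
 W_d=\{\Theta:\ f_{11}f_{22}-f_{12}f_{21}=z^d\}.
\end{equation}
Give $z$ degree $2$, and declare $f_{11},f_{22},f_{12},f_{21}$ to be homogeneous of degrees $2d-4,4,d,d$. Then $B_d$ is positively graded. Write $\fn$ for its homogeneous maximal ideal.

\begin{proposition}\label{prop:nilpotent-reduction}
The ring $B_d$ is a normal domain of dimension four. The completion of $\kfield[\cN_d]$ at a point of $\cO_{(d-2,2)}$ is a power series ring over the $\fn$-adic completion of $B_d$. Under this identification, the extension of $\fn$ contracts to the ideal of $\overline{\cO}_{(d-2,2)}$.
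\end{proposition}

\begin{proof}
Label a basis of $\kfield^d$ by the symbols $z^le_i$, where $i=1,2$ and $0\le l<n_i$. Let $N$ be the nilpotent matrix that raises the exponent $l$. It has Jordan type $(d-2,2)$. Let $V\subseteq\gl_d$ be spanned by the matrix units
\[
 v_{ijl}\colon z^{n_i-1}e_i\longmapsto z^le_j,\qquad0\le l<\min\{n_i,n_j\}.
\]
The centralizer of $N$ has a basis indexed by the same triples. It consists of the $\kfield[z]$-linear maps that send $e_j$ to $z^{n_i-1-l}e_i$ and kill the other generator. These two bases are dual under the trace form. Since $[\gl_d,N]$ is the orthogonal of the centralizer, we get $\gl_d=[\gl_d,N]\oplus V$.

The matrices in $N+V$ are exactly the matrices of multiplication by $z$ on the modules
\[
 \kfield[z]^2/(f_{11}e_1+f_{12}e_2,\ f_{21}e_1+f_{22}e_2),
\]
with $\Theta$ as above. The characteristic polynomial of such a matrix is $\det\Theta$. Hence $W_d=(N+V)\cap\cN_d$ as schemes.

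Choose a complement $U$ to the centralizer of $N$ in $\gl_d$. The map
\[
 U\times(N+V)\dashrightarrow\gl_d,\qquad(u,Y)\longmapsto(1+u)Y(1+u)^{-1},
\]
is \'etale at $(0,N)$ and preserves the characteristic polynomial. This gives the assertion about completions. The subvariety $U\times\{N\}$ maps dominantly to the orbit of $N$, which identifies the contraction of the extension of $\fn$.

Finally, $\dim U=d^2-d-4$. So $(B_d)_\fn$ is normal of dimension four. Since $B_d$ is positively graded, it is a normal domain of the same dimension.
\end{proof}

\begin{proposition}\label{prop:nilpotent-param}
The ring $B_d$ has a $d$-parametrization.
\end{proposition}

\begin{proof}
Put $z_1=a_1b_2$ and $z_2=a_2b_1$, so that $z_1-z_2=\delta$. Define
\[
 f_{22}=(z-z_1)(z-z_2),\qquad
 f_{12}=\varphi_0z-a_1a_2\varphi_1,\qquad
 f_{21}=\varphi_dz-b_1b_2\varphi_{d-1}.
\]
Substitution gives
\begin{equation}\label{eq:values}
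 f_{12}(z_1)=a_1^d,\qquad f_{21}(z_1)=-b_2^d,\qquad
 f_{12}(z_2)=a_2^d,\qquad f_{21}(z_2)=-b_1^d.
\end{equation}
Thus $f_{22}$ divides $z^d+f_{12}f_{21}$, and we let $f_{11}$ be the quotient. This defines $\Phi\colon G\to W_d$, and (P1) holds with $\kappa=1$.

On the open subset of $W_d$ where $f_{22}$ has distinct roots, ordering the roots gives an \'etale double cover. The coordinates $(z_i,f_{12}(z_i),f_{21}(z_i))$ for $i=1,2$ identify this cover with an open subset of $Z\times Z$, where $Z$ is the surface $z^d+uv=0$. By \eqref{eq:values}, the map $\Phi$ lifts to a product of two copies of the quotient map $\mathbb A^2\to\mathbb A^2/\mu_d=Z$. That map is \'etale away from the origin. So $\Phi$ is \'etale outside $\{a_1=b_2=0\}\cup\{a_2=b_1=0\}$, which proves (P2).

The coefficients of $\Theta$ are polynomials in the $\varphi_i$ and in $a_1a_2$, $a_1b_2+a_2b_1$, and $b_1b_2$. Hence the morphisms $\Psi_\omega$ exist. The discriminant of $f_{22}$ pulls back to $\delta^2=4\omega^2s$. On the divisor $s=0$, consider the mean of the roots of $f_{22}$, the value of $f_{12}$ at this mean, and the coefficient of $z$ in $f_{12}$. These regular functions on $W_d$ pull back to
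\[
 \omega h_{11}h_{21},\qquad h_{11}^d,\qquad-\omega^{-1}d\,h_{11}^{d-1}h_{12}.
\]
Their differentials are independent at $h=1$. This proves (P3).
\end{proof}

\section{Valuations and degrees of symbols}\label{sec:symbols}

The two settings can now be treated together.

\subsection{An intersection of valuation rings}

Identify $\xi\in\gl_2$ with the vector field $L\mapsto L\xi$ on $G$. These fields trivialize the tangent bundle, and they commute with left multiplication. So the symbols on $G$ form the ring $\kfield[G]\otimes\Sym(\gl_2)$. It is bigraded by order and weight, and $\gl_2$ has weight zero.

Fix $\omega\in\mu_d$. Let $E_{ij}$ be the matrix units, and put $E^\omega_{ij}=M_\omega^{-1}E_{ij}M_\omega$. Let $X_+,X_0,X_-$ be the vector fields on $\SL_2$ given by right multiplication by $E_{12}$, $E_{11}-E_{22}$, and $E_{21}$. Put $\theta=\varepsilon^{-1}\partial_\varepsilon$, which corresponds to $2\partial_s$. The matrix $LM_\omega^{-1}$ is obtained from $h$ by multiplying its second column by $\varepsilon$. Therefore, in the chart \eqref{eq:chart},
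\begin{equation}\label{eq:fields}
 E^\omega_{12}=\varepsilon^{-1}X_+,\qquad
 E^\omega_{11}=X_0+\varepsilon^2\theta,\qquad
 E^\omega_{21}=\varepsilon X_-,\qquad
 E^\omega_{22}=\varepsilon^2\theta.
\end{equation}
Let $v_\omega$ be the $\varepsilon$-adic valuation of
\[
 \kfield[G]\otimes\Sym(\gl_2)=\kfield[\SL_2][X_+,X_0,X_-,\theta][\varepsilon^{\pm1}].
\]
It is invariant under left multiplication by $\SL_2$. Define
\begin{equation}\label{eq:S}
 \cS_d=\{\sigma\in\kfield[G]\otimes\Sym(\gl_2):\ v_\omega(\sigma)\ge0\text{ for all }\omega\in\mu_d\}.
\end{equation}

\begin{lemma}\label{lem:pullback}
Let $\Phi$ be a $d$-parametrization of $B$, and let $\partial\in\cD(B)$ be nonzero and homogeneous of degree $j$. The symbol of $\partial$ pulls back to a nonzero element of $\cS_d$ of weight $\kappa j$.
\end{lemma}

\begin{proof}
By (P2), the pullback is regular outside a subset of codimension two. It is therefore regular on the smooth variety $G$. It is nonzero, and it has weight $\kappa j$ by (P1). By (P3), the pullback along $\Psi_\omega$ is a polynomial in $X_+,X_0,X_-,\partial_s$ whose coefficients are regular at the generic point of $s=0$. Substituting $s=\varepsilon^2$ shows that $v_\omega$ is nonnegative on it.
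\end{proof}

We next compute $v_\omega$ on highest-weight vectors. The elements of $\cS_d$ with a given order and weight form a rational $\SL_2$-module. The invariants in $\kfield[G]$ of the lower unitriangular subgroup form the ring $\kfield[a_1,a_2,\delta^{\pm1}]$. So the highest-weight vectors of this module have the form
\[
 \sigma=\delta^jF,\qquad F\in P_0:=\kfield[a_1,a_2]\otimes\Sym(\gl_2),
\]
where $F$ is bihomogeneous. If $F$ has degree $n$ in $a_1,a_2$, then $\sigma$ has weight $e=n+2j$.

Put $r=(a_1,a_2)$ and define linear forms by
\[
 (\alpha_\omega,\beta_\omega)=rM_\omega^{-1},\qquad\text{so that}\qquad\beta_\omega=\tfrac12(a_1-\omega^{-1}a_2).
\]
The $d$ forms $\beta_\omega$ are pairwise nonproportional. In the chart \eqref{eq:chart} we have $\alpha_\omega=h_{11}$ and $\beta_\omega=\varepsilon h_{12}$.

The elements $h_{11},h_{12},X_+,X_0,X_-,\theta$ are algebraically independent. By \eqref{eq:fields}, the restriction of $v_\omega$ to $P_0$ is therefore the monomial valuation with values $0,1,-1,0,1,2$ on
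\[
 \alpha_\omega,\ \beta_\omega,\ E^\omega_{12},\ E^\omega_{11},\ E^\omega_{21},\ E^\omega_{22}.
\]
It is convenient to normalize it as $w_\omega(F)=2v_\omega(F)-n$. This is the monomial valuation with values $-1,1,-2,0,2,4$ on the same variables. Since $v_\omega(\delta)=1$, we obtain the membership criterion
\begin{equation}\label{eq:criterion}
 \delta^jF\in\cS_d\quad\Longleftrightarrow\quad w_\omega(F)\ge-e\ \text{ for all }\omega\in\mu_d.
\end{equation}

\subsection{The valuation inequality}

We reduce a polynomial $F\in P_0$ to a binary form by dividing and restricting three times. The same three divisors work for every $\omega$.

Let $\tau\in\gl_2$ be the identity matrix, regarded as a linear form in $P_0$. Let $r'=(a_1',a_2')$ be a second row of variables, and put $r'^{\perp}=(-a_2',a_1')^{\mathsf t}$. Consider the homomorphisms
\[
 P_0\xrightarrow{\ \pi_1\ }P_1=P_0/(\tau)\xrightarrow{\ \pi_2\ }P_2=\kfield[a_1,a_2,a_1',a_2']\xrightarrow{\ \pi_3\ }P_3=\kfield[a_1,a_2].
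\]
All three fix $a_1$ and $a_2$. The map $\pi_1$ is the quotient map, $\pi_2$ sends $\xi\in\gl_2$ to $r'\xi\,r'^{\perp}$, and $\pi_3$ sends $r'$ to $r$. Put
\[
 C=E_{12}E_{21}-E_{11}E_{22}\in\Sym^2(\gl_2),\qquad\Delta=a_1a_2'-a_2a_1'.
\]
The element $C$ is invariant under conjugation, so the same formula expresses it in each basis $E^\omega_{ij}$. The map $\pi_2$ is the Veronese parametrization of a conic, and its kernel is generated by $\pi_1(C)$. A bihomogeneous element of $P_2$ is killed by $\pi_3$ exactly when it is divisible by $\Delta$.

A nonzero bihomogeneous $F\in P_0$ thus determines exponents $i,k,l\ge0$ and a nonzero binary form $H(F)$, by successively removing the largest possible powers:
\begin{equation}\label{eq:peeling}
 F=\tau^iF_0,\qquad\pi_1(F_0)=\pi_1(C)^kF_1,\qquad\pi_2(F_1)=\Delta^lF_2,\qquad H(F)=\pi_3(F_2).
\end{equation}

\begin{proposition}\label{prop:inequality}
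Every nonzero bihomogeneous $F\in P_0$ satisfies
\[
 \sum_{\omega\in\mu_d}w_\omega(F)\le(6-d)\deg H(F).
\]
\end{proposition}

\begin{proof}
Fix $\omega$ and omit it from the names of the variables. Put $(\alpha',\beta')=r'M_\omega^{-1}$. Each $P_j$ is a polynomial ring in the variables that have an entry in its row of the table below. Give it the monomial valuation with the listed values.
\[
\begin{array}{c|rrrrrrrr}
 &\alpha&\beta&E_{12}&E_{11}&E_{21}&E_{22}&\alpha'&\beta'\\ \hline
P_0&-1&1&-2&0&2&4&&\\
P_1&-1&1&-2&&2&4&&\\
P_2&-1&1&&&&&-1&5\\
P_3&-1&5&&&&&&
\end{array}
\]
The first row is $w_\omega$.

None of the three homomorphisms lowers values. It suffices to check this on the variables. The map $\pi_1$ sends $E_{11}$ to $-E_{22}$, which raises the value from $0$ to $4$. For $\pi_2$, the identity $M_\omega r'^{\perp}=\det(M_\omega)(-\beta',\alpha')^{\mathsf t}$ shows that, up to the factor $\det M_\omega$,
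\[
 E_{12}\longmapsto\alpha'^2,\qquad E_{22}\longmapsto\alpha'\beta',\qquad E_{21}\longmapsto-\beta'^2.
\]
These images have values $-2$, $4$, and $10$. Finally, $\pi_3$ sends $\alpha,\alpha'$ to $\alpha$ and sends $\beta,\beta'$ to $\beta$.

The three divisors
\[
 \tau=E_{11}+E_{22},\qquad\pi_1(C)=E_{12}E_{21}+E_{22}^2,\qquad\Delta=\det(M_\omega)(\alpha\beta'-\beta\alpha')
\]
have value zero in $P_0$, $P_1$, and $P_2$, respectively. Valuations are additive on products, so the divisions in \eqref{eq:peeling} do not change values. Hence $w_\omega(F)$ is at most the value of $H=H(F)$ in $P_3$.

Let $m_\omega$ be the multiplicity of $\beta_\omega$ as a factor of $H$. The value of $H$ is $5m_\omega-(\deg H-m_\omega)$. Thus
\[
 w_\omega(F)\le6m_\omega-\deg H.
\]
The form $H$ does not depend on $\omega$, and the $\beta_\omega$ are pairwise nonproportional. So $\sum_\omega m_\omega\le\deg H$, and summing over $\omega$ completes the proof.
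\end{proof}

\subsection{Operators of nonpositive degree}

\begin{theorem}\label{thm:no-negative}
If $d\ge6$, then $\cS_d$ has no nonzero element of negative weight. Consequently, a ring $B$ with a $d$-parametrization has no nonzero differential operator of negative degree, and its homogeneous maximal ideal is $\cD$-stable.
\end{theorem}

\begin{proof}
Suppose that $\cS_d$ is nonzero in weight $e$. Then it contains a highest-weight vector $\delta^jF$ of weight $e$. By \eqref{eq:criterion} and Proposition~\ref{prop:inequality},
\[
 -de\le\sum_{\omega\in\mu_d}w_\omega(F)\le(6-d)\deg H(F)\le0.
\]
So $e\ge0$. The assertion about operators follows from Lemma~\ref{lem:pullback}. Every element of $\cD(B)$ is now a sum of operators of nonnegative degree, and these preserve $B_+$.
\end{proof}

For $d\ge7$ the same inequality determines the part of weight zero. Let $\cT$ be the subalgebra of $\kfield[G]\otimes\Sym(\gl_2)$ generated by the vector fields $L\mapsto\xi L$ with $\xi\in\gl_2$.

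\begin{proposition}\label{prop:weight-zero}
If $d\ge7$, then the part of $\cS_d$ of weight zero is $\cT$.
\end{proposition}

\begin{proof}
The algebra $\cT$ is $\SL_2$-stable and has weight zero. It lies in $\cS_d$, because it is generated by $\tau$ and by vector fields on the factor $\SL_2$ in \eqref{eq:chart}. It contains the conjugation-invariant element $C$. It also contains the field $L\mapsto E_{21}L$, which equals $\delta^{-1}\nu$ for
\[
 \nu=r^{\perp}r\in\kfield[a_1,a_2]\otimes\gl_2,\qquad r^\perp=(-a_2,a_1)^{\mathsf t}.
\]
One computes that $\pi_2\pi_1(\nu)=-\Delta^2$.

It suffices to show that every highest-weight vector $\delta^{-n/2}F\in\cS_d$ of weight zero lies in $\cT$. Let $F$ have bidegree $(n,m)$. By \eqref{eq:criterion} and Proposition~\ref{prop:inequality}, the form $H(F)$ is constant. So $F_2$ is constant in \eqref{eq:peeling}, and comparing bidegrees gives $l=n=2(m-i-2k)$.

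The polynomial $F'=\tau^iC^k\nu^{n/2}$ has the same bidegree and the same exponents as $F$. Moreover $H(F')=\pm1$ and $\delta^{-n/2}F'\in\cT$. After subtracting a suitable multiple of $F'$ from $F$, we obtain either zero or a polynomial whose pair $(i,k)$ is lexicographically larger. Since $i+2k\le m$, this process ends after finitely many steps.
\end{proof}

\begin{remark}\label{rem:sharp}
The bound $d\ge6$ in the first assertion of Theorem~\ref{thm:no-negative} is sharp. For $F\in\Sym^m(\gl_2)$, the condition $v_\omega(F)\ge1$ excludes the monomials in the $E^\omega_{ij}$ whose exponents satisfy $m_{11}+2m_{21}+3m_{22}\le m$. There are $m^3/36+O(m^2)$ of these, while $\dim\Sym^m(\gl_2)=m^3/6+O(m^2)$. For $d\le5$ and large $m$, some $F\ne0$ therefore satisfies all $d$ conditions. Then $\delta^{-1}F\in\cS_d$ has weight $-2$.
\end{remark}

\section{Stable ideals and pure embeddings}\label{sec:consequences}

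\subsection{Hankel determinantal rings}

\begin{proof}[Proof of Theorem~\ref{thm:intro-main}\textup{(i)}]
The first assertion follows from Proposition~\ref{prop:hankel-param} and Theorem~\ref{thm:no-negative}.

Let $d\ge7$. The parametrization is equivariant, so the fields $L\mapsto\xi L$ descend to derivations of $A_{d,2}$ of degree zero. The resulting map $U(\gl_2)\to\cD(A_{d,2})$ is injective, because these fields are linearly independent at each point of $G$. By Lemma~\ref{lem:pullback} and Proposition~\ref{prop:weight-zero}, every nonzero operator of degree zero has the same symbol as an element of the image. Induction on the order shows that it belongs to the image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-main}\textup{(ii)}]
Apply Proposition~\ref{prop:hankel-reduction} a total of $q-2$ times. This gives a maximal ideal of $A_{d,q}$ at which the completion is a power series ring over the completion of $A_{c+3,2}$ at $\fp_1$. Under this identification, $\fp_{q-1}$ and the ideal $\fp_1$ of $A_{c+3,2}$ have the same extension. Since $c+3\ge6$, the latter ideal is $\cD$-stable by Theorem~\ref{thm:no-negative}. By Lemma~\ref{lem:slice} and faithful flatness, $\fp_{q-1}$ is $\cD$-stable.

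The ideal $\fp_{q-1}$ is nonzero. So Lemma~\ref{lem:pure} shows that neither $A_{d,q}$ nor its localization at a maximal ideal $\fm\supseteq\fp_{q-1}$ is a pure subring of a regular ring.

For the converse, suppose that $\fm\not\supseteq\fp_{q-1}$. We use induction on $q$. Since $\fm\ne\fp_1$, we may translate by $\GL_2$ and assume that $x_0\notin\fm$. By Proposition~\ref{prop:hankel-reduction}, the local ring at $\fm$ is a localization of $(A_{d-2,q-1})_{\fm'}[y_0,y_1]$ for a maximal ideal $\fm'$. If $q=2$, then $A_{d-2,1}$ is a Veronese subring, and hence a direct summand, of a polynomial ring. If $q\ge3$, then $\fm'\not\supseteq\fp_{q-2}$ and the inductive hypothesis applies. In both cases $(A_{d-2,q-1})_{\fm'}$ is a pure subring of a regular ring. This property is preserved by adjoining variables and by localizing.
\end{proof}

The next example shows that the hypothesis on the codimension cannot simply be dropped.

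\begin{example}\label{ex:chordal}
The ring $A_{4,2}$, defined by the determinant of a $3\times3$ Hankel matrix, is a direct summand of a polynomial ring.

To see this, let $u=(u_0,u_1,u_2)$ and $v=(v_0,v_1,v_2)$ be variables. Let $\Orth_2$ act by $(u,v)\mapsto(tu,t^{-1}v)$ and by interchanging $u$ and $v$. By the fundamental theorems of invariant theory \cite{DP}, the invariant ring is generated by the entries of the symmetric matrix $Y=(u_iv_j+u_jv_i)$, subject only to $\det Y=0$. The matrix $Y$ is Hankel exactly when the invariant
\[
 Q=Y_{02}-Y_{11}=u_0v_2+u_2v_0-2u_1v_1
\]
vanishes. Taking invariants is exact, so $A_{4,2}=(\kfield[u,v]/(Q))^{\Orth_2}$. This is a direct summand of $\kfield[u,v]/(Q)$. The quadric $Q$ is nondegenerate in six variables, so $\kfield[u,v]/(Q)$ is the Pl\"ucker ring of the Grassmannian of planes in $\kfield^4$. That ring is the ring of $\SL_2$-invariants of a generic $2\times4$ matrix, and so it is a direct summand of a polynomial ring in eight variables.
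\end{example}

\subsection{Nilpotent orbit closures}

\begin{proof}[Proof of Theorem~\ref{thm:intro-main}\textup{(iii)}]
Let $n\ge6$. By Proposition~\ref{prop:nilpotent-param} and Theorem~\ref{thm:no-negative}, the homogeneous maximal ideal of $B_n$ is $\cD$-stable. By Proposition~\ref{prop:nilpotent-reduction} and Lemma~\ref{lem:slice}, the ideal of $\overline{\cO}_{(n-2,2)}$ in $\kfield[\cN_n]$ is nonzero and $\cD$-stable. Now apply Lemma~\ref{lem:pure}.
\end{proof}

For the last part we use the cancellation theorem of Kraft and Procesi \cite{KP}. Suppose that $\cO_\mu\subseteq\overline{\cO}_\lambda$, and that the diagrams of $\lambda$ and $\mu$ have the same first $a$ rows and the same first $b$ columns. Let $\lambda^\circ$ and $\mu^\circ$ be the diagrams left after erasing these rows and columns. Then the singularity of $\overline{\cO}_\lambda$ along $\cO_\mu$ is smoothly equivalent to that of $\overline{\cO}_{\lambda^\circ}$ along $\cO_{\mu^\circ}$. In particular, the two completed local rings become isomorphic after adjoining suitable numbers of power series variables.

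\begin{proof}[Proof of Theorem~\ref{thm:intro-main}\textup{(iv)}]
Put $d=\lambda_i-\lambda_{i+1}\ge6$, and obtain $\mu$ from $\lambda$ by moving two boxes from row $i$ to row $i+1$. Erasing the first $i-1$ rows and the first $\lambda_{i+1}$ columns leaves $\lambda^\circ=(d)$ and $\mu^\circ=(d-2,2)$.

Put $R=\kfield[\overline{\cO}_\lambda]$. By the cancellation theorem and Proposition~\ref{prop:nilpotent-reduction}, some polynomial extension $R[y_1,\dots,y_r]$ has a completion that is a power series ring over the $\fn$-adic completion of $B_d$. By Theorem~\ref{thm:no-negative} and Lemma~\ref{lem:slice}, this extension has a nonzero proper $\cD$-stable ideal $I$.

The ideal $I$ is preserved by each $\partial/\partial y_j$, so it is generated by $I\cap R$. Operators on $R$ extend coefficientwise to the polynomial ring. Hence $I\cap R$ is a nonzero proper $\cD$-stable ideal of $R$, and Lemma~\ref{lem:pure} applies.

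Finally, let $p(n)$ be the number of partitions of $n$. Subtracting $6$ from the first part shows that exactly $p(n-6)$ of them satisfy $\lambda_1-\lambda_2\ge6$. The ratio $p(n-6)/p(n)$ tends to $1$ by the Hardy--Ramanujan asymptotic formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold}
V.~I. Arnold, \emph{On matrices depending on parameters}, Russian Math. Surveys \textbf{26} (1971).

\bibitem{AB}
A.~Astashkevich and R.~Brylinski, \emph{Exotic differential operators on complex minimal nilpotent orbits}, in Advances in Geometry, Progr. Math. \textbf{172}, Birkh\"auser, 1999.

\bibitem{BBFJLS}
G.~Bellamy, C.~Bonnaf\'e, B.~Fu, D.~Juteau, P.~Levy, and E.~Sommers, \emph{A new family of isolated symplectic singularities with trivial local fundamental group}, Proc. London Math. Soc. \textbf{126} (2023).

\bibitem{BGG}
I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand, \emph{Differential operators on a cubic cone}, Russian Math. Surveys \textbf{27} (1972).

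\bibitem{BMMSS}
S.~Bisui, A.~Maithani, K.~Mohana Sundaram, A.~Seceleanu, and S.~Stern, \emph{Symbolic powers and asymptotic invariants of invariant ideals in determinantal rings}, arXiv:2611.19607.

\bibitem{Boutot}
J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987).

\bibitem{Brogan}
D.~Brogan, \emph{Invariants of the singularities of secant varieties of curves}, preprint.

\bibitem{CMSV}
A.~Conca, M.~Mostafazadehfard, A.~K. Singh, and M.~Varbaro, \emph{Hankel determinantal rings have rational singularities}, Adv. Math. \textbf{335} (2018).

\bibitem{DP}
C.~De Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976).

\bibitem{ENP}
L.~Ein, W.~Niu, and J.~Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. \textbf{222} (2020).

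\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem{HR}
M.~Hochster and J.~L. Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math. \textbf{13} (1974).

\bibitem{HLS}
A.~H\"oring, J.~Liu, and F.~Shao, \emph{Examples of Fano manifolds with non-pseudoeffective tangent bundle}, J. London Math. Soc. \textbf{106} (2022).

\bibitem{Hsiao}
J.-C. Hsiao, \emph{A remark on bigness of the tangent bundle of a smooth projective variety and $D$-simplicity of its section rings}, J. Algebra Appl. \textbf{14} (2015).

\bibitem{JPS}
J.~Jeffries, V.~Pandey, and A.~K. Singh, \emph{The variety of nilpotent matrices is $F$-regular}, arXiv:2607.13787.

\bibitem{Kostant}
B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963).

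\bibitem{KP}
H.~Kraft and C.~Procesi, \emph{Minimal singularities in $\GL_n$}, Invent. Math. \textbf{62} (1981).

\bibitem{LS89}
T.~Levasseur and J.~T. Stafford, \emph{Rings of differential operators on classical rings of invariants}, Mem. Amer. Math. Soc. \textbf{81} (1989), no.~412.

\bibitem{LS99}
T.~Levasseur and J.~T. Stafford, \emph{Differential operators on some nilpotent orbits}, Represent. Theory \textbf{3} (1999).

\bibitem{Mallory}
D.~Mallory, \emph{Bigness of the tangent bundle of del Pezzo surfaces and $D$-simplicity}, Algebra Number Theory \textbf{15} (2021).

\bibitem{MV}
I.~Mirkovi\'c and M.~Vybornov, \emph{On quiver varieties and affine Grassmannians of type A}, C. R. Math. Acad. Sci. Paris \textbf{336} (2003).

\bibitem{SZ}
J.~Singh and N.~P. Zade, \emph{Hankel determinantal ring have $F$-regular singularities}, arXiv:2608.17435.

\bibitem{Smith}
K.~E. Smith, \emph{The $D$-module structure of $F$-split rings}, Math. Res. Lett. \textbf{2} (1995).

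\end{thebibliography}

\end{document}
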